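# Criticality in the spectra of magnetization Wishart matrices: from mean field to lattices of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlation matrices of magnetization time series, recorded after a quench from infinite temperature, have been used to locate phase transitions on numerical evidence. We give proofs for Glauber and Metropolis dynamics. In the mean-field Ising model, the largest eigenvalue carries a vanishing fraction of the trace above $T_C$ and the whole trace below $T_C$. The change is described by a scaling function, in a window of width inverse to the observation time, and the eigenvalue dispersion has an inflection in this window. The average eigenvalue is identically one, so its reported minimum is not a property of the spectrum. We then treat the nearest-neighbor model in every dimension $d\ge2$. Above $T_C$ the dispersion, in units of its Marchenko–Pastur value, is finite and at least $\coth(\tau/\chi)$, where $\tau$ is the sampling interval and $\chi$ the susceptibility. Mean field attains equality. For series normalized about their known mean, the dispersion approaches the Marchenko–Pastur value exponentially fast in $\tau$ if and only if $T>T_C$.

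## 1 Introduction

Consider $N$ spins $\sigma_x=\pm1$ in zero field, with magnetization $M=\sum_x\sigma_x=Nm$. The short-range and mean-field (MF) Ising Hamiltonians are

$$\mathcal H=-\sum_{\langle x,y\rangle}\sigma_x\sigma_y,\qquad \mathcal H^{(MF)}=-\frac{M^2}{2N}.$$

The first is defined on a periodic cube of $\mathbb Z^d$, $d\ge2$. We set $\beta=1/T$, so that $T_C=1$ in MF. Flipping $\sigma_x$ costs energy $2\sigma_xh_x$. Here $h_x$ is the sum of the neighboring spins on the lattice, and $h_x=m-\sigma_x/N$ in MF.

The spins flip in continuous time with either of the rates

$$w_x=\tfrac12\left[1-\sigma_x\tanh\beta h_x\right]\ \ \text{(Glauber)},\qquad w_x=\tfrac12\min\{1,e^{-2\beta\sigma_xh_x}\}\ \ \text{(Metropolis)}.$$

One Monte Carlo step corresponds to one time unit in the first case and two in the second. At time zero the spins are independent and fair. All results below hold for both rates.

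Da Silva [2] proposed to detect the transition from the correlation matrix of independent time series of $m$, and the method was subsequently applied to other lattice models [3]. For the MF model, da Silva et al. [1] reported three signatures of $T_C$: the closing of a gap in the spectrum, a minimum of the average eigenvalue, and an inflection of the dispersion. They also suggested a direct link between spectral and thermodynamic fluctuations. More recently the largest eigenvalue was proposed as an empirical order parameter, using an ordered initial state [4]. All of these studies are numerical.

The closest rigorous results concern other data. Cui and Gong [5] treat matrices of configurations of the Ising chain. For linear autoregressions, Onatski and Wang [6] and Liu and Wang [7] show that unit roots produce macroscopic eigenvalues, and [7] shows that a single explosive root gives rank one. The magnetization is not such a process in the regime of [1]. Its drift is nonlinear at $T_C$ and it saturates below $T_C$. On a lattice it is not even Markovian.

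Which of the observed signatures can be proved, and does the spectrum determine $T_C$ exactly outside mean field? Theorem 1 answers the first question. Theorems 2 and 3 give the link with thermodynamics and an exact spectral characterization of $T_C$ in every dimension. To our knowledge this is the first such characterization for these matrices.

Section 2 defines the matrices and proves two lemmas. Section 3 contains the results, and Section 4 summarizes them and states what remains open.

## 2 Random matrices and spin systems

Wishart introduced random covariance matrices for the analysis of multivariate samples. For independent entries their eigenvalue density is the Marchenko–Pastur (MP) law [8], which serves as the reference here.

Take $p=N_{sample}\ge2$ independent runs, each observed at $n=N_{MC}$ times $t_i=i\tau$. Write $X(t)=\sqrt N\,m(t)$, and let $\mathbf x_j=(X(t_1),\dots,X(t_n))$ be the record of run $j$. Let $\Pi$ be the projection that subtracts the time average. The standardized matrix of [1] is

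$$G^*_{ij}=u_i\cdot u_j,\qquad u_j=\Pi\mathbf x_j/\|\Pi\mathbf x_j\|.$$

Since $\mathbb E\,m(t)=0$ by symmetry, one may also omit $\Pi$. We call the resulting matrix $G^\circ$ and mark the associated quantities with $\circ$. If a denominator vanishes, $u_j$ is taken to be a fixed unit vector.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the matrix and $\mu_1\ge\mu_2\ge\cdots$ those of $\Sigma=\mathbb E\,u_1u_1^{T}$, both padded with zeros. Put

$$q=\mathbb E(u_1\cdot u_2)^2=\sum_k\mu_k^2 .$$

**Lemma 1.** *For either matrix the average eigenvalue equals $1$, and the dispersion is*

$$\langle(\Delta\lambda)^2\rangle:=\mathbb E\,\frac1p\sum_{k\le p}(\lambda_k-1)^2=(p-1)q .$$

*Moreover,*

$$q\le\mathbb E\,\frac{\lambda_1}{p}\le\sqrt{q+1/p},\qquad \mathbb E\sum_k\Big(\frac{\lambda_k}{p}-\mu_k\Big)^2\le\frac1p. \tag{1}$$

*Proof.* The diagonal entries equal $1$. Hence $\sum\lambda_k=p$ and $\mathbb E\sum\lambda_k^2=p+p(p-1)q$. The first part of (1) follows because $\sum(\lambda_k/p)^2$ lies between $(\lambda_1/p)^2$ and $\lambda_1/p$. The nonzero $\lambda_k/p$ are the nonzero eigenvalues of $p^{-1}\sum_ju_ju_j^T$. The mean squared Frobenius distance of this matrix from $\Sigma$ is $(1-q)/p$, and the Hoffman–Wielandt inequality gives the second part. ∎

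The trace identity is elementary and also appears in [4]. It rules out a minimum of the average eigenvalue of $G^*$. In [1] the average is computed from a histogram, which can displace it by up to one bin width. With $100$ bins and $p=100$, that width is of order one whenever $\lambda_1$ is of order $p$.

The MP law has variance $p/n$. We therefore use the reduced dispersion

$$\mathcal D_{n,N}=\frac{n}{p-1}\langle(\Delta\lambda)^2\rangle=nq .$$

It does not depend on $p$, and it tends to $1$ for Gaussian white noise.

**Lemma 2.** *Let $u=\mathbf z/\|\mathbf z\|$, where $\mathbf z$ is a centered Gaussian vector with covariance $K\ne0$. Put $r=\operatorname{tr}K^2/(\operatorname{tr}K)^2$. Then*

$$q\ge\frac{r}{(1+2\sqrt r)^2},\qquad\text{and}\qquad q\le\frac{r}{(1-2\sqrt r)^2}\quad\text{if } r<\tfrac14 .$$

*Proof.* Let $\kappa_k$ be the eigenvalues of $K/\operatorname{tr}K$, and let $\kappa\le\sqrt r$ be the largest. Put $S=\sum\kappa_kg_k^2$ with independent standard normal $g_k$. By sign symmetry, $\Sigma$ is diagonal in the eigenbasis of $K$. Its entries are $\kappa_k\mathbb E[g_k^2/S]=\kappa_k\mathbb E[1/S_k]$, where $S_k$ is $S$ with $g_k^2$ replaced by a chi-square variable with three degrees of freedom.

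Jensen's inequality gives $\mathbb E[1/S_k]\ge1/(1+2\kappa)$. In the other direction, concavity of the logarithm gives, for $\kappa<1/2$,

$$\mathbb E\frac1{S_k}\le\mathbb E\frac1S=\int_0^\infty\prod_l(1+2s\kappa_l)^{-1/2}ds\le\int_0^\infty(1+2s\kappa)^{-1/(2\kappa)}ds=\frac1{1-2\kappa}.$$

Squaring the entries and summing proves the lemma. ∎

## 3 Results

Constants $C$ and $c$ may change from line to line. They do not depend on $n$ or $N$.

### Time evolutions in mean field

Summing the flip rates gives

$$dm=\big[F(m)+O(1/N)\big]dt+N^{-1/2}d\mathcal M,\qquad F(m)=\nu(m)\,(\tanh\beta m-m). \tag{2}$$

Here $\nu=1$ for Glauber and $\nu=(1+e^{-2\beta|m|})/2$ for Metropolis. The martingale $\mathcal M$ has jumps of size $2/\sqrt N$. Its predictable variation grows at the rate

$$\Gamma=\frac4N\sum_xw_x=2+O(|m|+1/N),\qquad\Gamma\le4 .$$

We use the following diffusion approximation theorem [9, Theorem 7.4.1]. Suppose that the initial laws converge, the jump sizes vanish, and the drifts and variation rates converge locally uniformly to those of a well-posed, non-explosive diffusion. Then the processes converge in law to that diffusion.

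On bounded time intervals, it follows that $X$ converges to the solution of

$$dX=-(1-\beta)X\,dt+\sqrt2\,dW,\qquad X(0)\sim\mathcal N(0,1). \tag{3}$$

Over long times the nonlinearity matters. It enters through the critical diffusion

$$dY=\Big(aY-\frac{\ell^2}{3}Y^3\Big)ds+\sqrt2\,dW,\qquad Y(0)=0,\quad 0\le s\le1, \tag{4}$$

which is a known scaling limit of this model (see, e.g., [10]). Let $U$ be $Y-\int_0^1Y$, normalized in $L^2[0,1]$. Let $\mu_k(a,\ell)$ be the eigenvalues of $\mathbb E\,U\otimes U$, and put $\Phi(a,\ell)=\sum_k\mu_k(a,\ell)^2$.

### Eigenvalues and the gap

**Theorem 1.** *Consider $G^*$ for the MF model with $\tau$ fixed. Let $n,N\to\infty$ with $n/\ln N\to\infty$ and $t_n/\sqrt N\to\ell\in[0,\infty)$. Eigenvalue limits are in probability.*

*(i) For fixed $T>T_C$, $q\to0$. If $p\to\infty$, then $\lambda_1/p\to0$.*

*(ii) For fixed $0<T<T_C$, $q\to1$. For any $p$, $\lambda_1/p\to1$ and $\sum_{k\ge2}\lambda_k/p\to0$.*

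*(iii) For $T=T_C(1-a/t_n)$, $q\to\Phi(a,\ell)\in(0,1)$. If $p\to\infty$, then $\lambda_k/p\to\mu_k(a,\ell)$ for each $k$, and $0<\mu_1(a,\ell)<1$.*

*(iv) There is $a_0=a_0(\ell)$ such that, for large $N$, the second derivative of $\langle(\Delta\lambda)^2\rangle$ with respect to $T$ changes sign in the interval $|T/T_C-1|\le a_0/t_n$.*

The Glauber simulations of [1] correspond to $\ell=3$. The value $\Phi(0,0)\approx0.2405$ is the variance of Yule's correlation between two Brownian motions, computed in [11].

*Proof of (i).* Put $\theta=1-\beta>0$. Since $mF(m)\le-\theta m^2/2$, Eq. (2) gives $\mathbb E\,m^2\le C/N$ at all times. Write $X=Z+R$ with

$$Z(t)=e^{-\theta t}X(0)+\int_0^te^{-\theta(t-s)}d\mathcal M(s).$$

From $|F(m)+\theta m|\le Cm^2$ we obtain $\mathbb E|R(t)|\le C/\sqrt N$. As $n=O(\sqrt N)$, the record $\mathbf z$ of $Z$ satisfies $\|\mathbf x-\mathbf z\|=O_P(1)$.

We have $|\mathbb E Z(t)Z(t')|\le Ce^{-\theta|t-t'|}$, so the covariance matrix of $\mathbf z$ has bounded norm. Hence $\|\mathbf z-\Pi\mathbf z\|=O_P(1)$, and $\Pi\mathbf z_1\cdot\Pi\mathbf z_2=O_P(\sqrt n)$ for independent runs.

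It remains to bound $\|\mathbf z\|$ from below. The variables $\eta_i=Z(t_i)-e^{-\theta\tau}Z(t_{i-1})$ are martingale differences. Their fourth moments are bounded, by the Burkholder–Rosenthal inequality. Their conditional variances converge in $L^1$, uniformly in $i$, to $v=(1-e^{-2\theta\tau})/\theta$. Thus $n^{-1}\sum_{i=2}^n\eta_i^2\to v$ in probability. Since this sum is at most $4\|\mathbf z\|^2$, we get $\|\Pi\mathbf z\|^2\ge vn/5$ with probability tending to one.

It follows that $u_1\cdot u_2\to0$ in probability, so $q\to0$. The claim about $\lambda_1$ follows from (1).

*Proof of (ii).* Put $b=\beta-1>0$ and $t_*=(\ln N)/2b$. Let $m_*$ be the positive zero of $F$. We show that the record is a step at time $t_*$, up to an error of bounded norm.

Both dynamics satisfy $F'\le b$. For Glauber this is immediate. For Metropolis and $m\ge0$, the function $2F'=-1+(2\beta-1+2\beta m)e^{-2\beta m}$ is decreasing.

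Let $y$ solve $\dot y=F(y)$ from a time $t'$, with $y(t')$ determined by the history up to $t'$. Equation (2) then gives

$$\frac{d}{dt}\mathbb E(m-y)^2\le2b\,\mathbb E(m-y)^2+\frac CN. \tag{5}$$

Taking $y=0$ yields $\mathbb E\,m(t)^2\le Ce^{2bt}/N$. Therefore $\sum_{t_i\le t_*}\mathbb E\,m(t_i)^2\le C$.

Fix a small $\varepsilon>0$ and a time $t'$, and now take $y(t')=m(t')$. By (3), $X(t')$ is asymptotically Gaussian with variance at least $e^{2bt'}$. So for large $N$, with probability at least $1-\varepsilon$,

$$\varepsilon e^{bt'}/\sqrt N\le|y(t')|\le m_* .$$

Because $F(y)=by+O(y^2)$, the flow takes at most time $b^{-1}\ln(1/y_0)+C_\varepsilon$ to carry $y_0>0$ to $m_*-\varepsilon$. On the event above, $|y|$ therefore lies in $[m_*-\varepsilon,m_*]$ at time $t''=t_*+B$, where $B$ depends on $\varepsilon$ but not on $t'$.

By (5), $\mathbb E(m-y)^2\le Ce^{2b(B-t')}$ at time $t''$. Choose $t'$ so that this is at most $\varepsilon^3$. With probability at least $1-2\varepsilon$, $m(t'')$ is then within $2\varepsilon$ of $m_*$ or of $-m_*$. By symmetry, consider the first case and condition on the state at time $t''$.

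Let $\zeta$ be the first later time at which $m<m_*/2$. Before $\zeta$, the drift of $(m-m_*)^2$ is at most $-c(m-m_*)^2+C/N$. Dynkin's formula gives

$$\mathbb P(\zeta\le t_n)\le\frac{4}{m_*^2}\Big(4\varepsilon^2+\frac{Ct_n}{N}\Big),\qquad \mathbb E\big[(m(t)-m_*)^2;\,\zeta>t\big]\le4\varepsilon^2e^{-c(t-t'')}+\frac CN .$$

We have $t_n=o(N)$, and the number of observations between $t_*$ and $t''$ is bounded. Since $\varepsilon$ is arbitrary,

$$\min_\pm\sum_{i\le n}\big(m(t_i)\mp m_*\mathbf 1_{\{t_i>t_*\}}\big)^2=O_P(1).$$

If $k$ observations precede $t_*$, the centered step has squared norm $m_*^2k(n-k)/n$, which diverges. So $u_1$ is, up to its sign and an $o_P(1)$ error, a deterministic vector. Hence $q\to1$, and (1) gives the rest.

*Proof of (iii).* Put $Y_N(s)=\sqrt{N/t_n}\,m(t_ns)$. Its initial value and its jumps vanish in the limit, and its variation rate tends to $2$. By (2), its drift at a point $Y$ is

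$$(1+o(1))\Big[t_n(\beta-1)Y-\frac{\beta^3t_n^2}{3N}Y^3\Big]+o(1),$$

locally uniformly in $Y$. Hence $Y_N$ converges to (4).

Regard $u_1$ as a step function of unit norm in $L^2[0,1]$. The limit path is continuous and nonconstant, so $u_1$ converges in law to $U$. Thus $\Sigma\to\mathbb E\,U\otimes U$ in Hilbert–Schmidt norm, and (1) gives the eigenvalue limits.

The limit operator has trace one. By Girsanov's theorem the law of $Y$ is equivalent to that of $\sqrt2W$, so the operator is not of rank one. This gives the strict inequalities.

*Proof of (iv).* We first show that $\Phi(a,\ell)\to0$ as $a\to-\infty$. Put $\alpha=-a$ and $Z(t)=\sqrt\alpha\,Y(t/\alpha)$ for $0\le t\le\alpha$. Then

$$dZ=-(Z+\epsilon Z^3)\,dt+\sqrt2\,dW,\qquad\epsilon=\ell^2/3\alpha^2 .$$

Itô's formula bounds $\mathbb EZ^6$ uniformly in $t$ and $\epsilon$. So $Z(t)$ is within $C\epsilon$ in $L^2$ of the Ornstein–Uhlenbeck process driven by the same noise. By the ergodic theorem, the sample correlation over $[0,\alpha]$ of two independent copies tends to zero.

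Thus $\Phi(\cdot,\ell)$ is bounded and, being positive, nonconstant. Such a function on $\mathbb R$ is neither convex nor concave. Choose two triples of points in an interval $[-a_0,a_0]$, one strictly violating convexity and one strictly violating concavity. By (iii), $q$ violates both inequalities for large $N$. At finite $N$, $q$ is smooth in $T>0$, so its second derivative takes both signs. ∎

No method improves the order $1/t_n$ with a fixed number of runs. For $\beta$ near $1$, the rates are bounded below and differ from the critical ones by at most $|\beta-1||h_x|$. At $\beta=1$, Eq. (2) gives $N\,\mathbb E\,m(t)^2\le1+Ct$. The relative entropy of the critical spin trajectory with respect to the one at $\beta$ is therefore at most

$$C(\beta-1)^2\int_0^{t_n}\sum_x\mathbb E\,h_x^2\,dt\le C(\beta-1)^2t_n^2 .$$

By Pinsker's inequality, the two temperatures are indistinguishable if $|\beta-1|\,t_n\to0$.

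### Time evolutions on the lattice

Attach a rate-one clock to each site and a uniform variable $\xi\in[0,1]$ to each ring. At a ring, set the spin to $+$ if $\xi$ is below the flip rate of a minus spin. Set it to $-$ if $1-\xi$ is below the flip rate of a plus spin. Otherwise leave it unchanged. The two rates add up to at most one, and this construction preserves the partial order of configurations.

Influence travels a distance $k$ in time $s$ only along a path of $k$ successive rings. This has probability at most

$$(2ds)^k/k!\le e^{-k}\qquad\text{for }k\ge2de^2s. \tag{6}$$

Changing one spin therefore affects, on average, at most

$$A(s)=c_d(1+s)^d$$

sites within time $s$, where $c_d$ depends only on $d$.

By (6), the spins at finitely many times are approximated by functions of the data within distance $k$. The error is exponentially small in $k$, uniformly in $N$. The central limit theorem for finitely dependent fields then shows that, as $N\to\infty$, the record $\mathbf x$ converges to a centered Gaussian vector. Its covariances converge to

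$$C(t,t')=\sum_{x\in\mathbb Z^d}\mathbb E\,\sigma_0(t)\sigma_x(t'),$$

computed for the infinite lattice. Write $V(t)=C(t,t)$.

We use four published facts.

- **(F1)** At every time, increasing functions of the spins are positively correlated [12].
- **(F2)** For $T>T_C$, the copies started from all plus and all minus differ at a given site at time $t$ with probability at most $Ce^{-ct}$. This holds on $\mathbb Z^d$ and uniformly on periodic cubes [13, Theorem 3.1], [14, Lemma 2.1].
- **(F3)** The susceptibility $\chi=\sum_x\langle\sigma_0\sigma_x\rangle$ is finite for $T>T_C$ and diverges as $T\downarrow T_C$ [15].
- **(F4)** On $\mathbb Z^d$, every weak limit point as $t\to\infty$ of the law started from a translation-invariant state is a Gibbs state [16]. Every Gibbs state invariant under the lattice symmetries is a mixture of the plus and minus states [17].

### Fluctuations of the eigenvalues

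Let $\mathcal D_n=\lim_{N\to\infty}\mathcal D_{n,N}$, and define $\mathcal D_n^\circ$ in the same way. Taking $N\to\infty$ first corresponds to series recorded long before finite-size effects appear. The limit can be computed from the Gaussian record whenever the normalized vector has nonzero covariance, because $(u_1\cdot u_2)^2$ is then bounded and almost surely continuous.

For $T>T_C$, let $\rho(s)$ be the equilibrium autocorrelation of the magnetization in infinite volume, with $\rho(0)=1$.

**Theorem 2.** *For $T>T_C$, on the lattice and in MF,*

$$\lim_{n\to\infty}\mathcal D_n=\lim_{n\to\infty}\mathcal D^\circ_n=\mathcal D(\tau):=\sum_{k\in\mathbb Z}\rho(|k|\tau)^2 .$$

*There is $c=c(T)>0$ such that, for all $\tau>0$,*

$$\coth(\tau/\chi)\le\mathcal D(\tau)\le\coth(c\tau). \tag{7}$$

*In MF, $\chi=1/(1-\beta)$ and the first inequality is an equality.*

The dispersion is thus finite at each $T>T_C$ and grows at least like $\chi/\tau$ as $T\downarrow T_C$. In MF with $\tau=1$ it stays above the MP value even at infinite temperature, where it equals $\coth1$. The hyperbolic cotangent is familiar for exponentially correlated Gaussian data [18]. The lower bound on $\rho$ used below goes back to Halperin [19].

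*Proof.* We first show that

$$|C(t,t')|\le Ce^{-c|t-t'|},\qquad C(t,t+s)\to\chi\rho(s)\quad\text{as }t\to\infty. \tag{8}$$

In MF this follows from (3), with $\rho(s)=e^{-s/\chi}$.

On the lattice, condition on the earlier time. By (F2), $|\mathbb E\,\sigma_0(t)\sigma_x(t')|\le Ce^{-c|t-t'|}$.

For decay in space, put $k=\lfloor|x|/3\rfloor$ and $s=k/(2de^2)$. If $t>s$, restart the dynamics from all plus at time $t-s$. By (F2), this changes $\sigma_0(t)$ with probability at most $Ce^{-cs}$. Whether or not a restart was needed, (6) shows that the resulting spin is determined by the data within distance $k$, except with probability $e^{-k}$. Treat $\sigma_x(t')$ in the same way. The two approximations are independent, so the correlation is at most $Ce^{-c|x|}$.

The geometric mean of the two bounds is summable in $x$, which gives the first part of (8). By (F2), each term converges to its equilibrium value, and dominated convergence gives the second part.

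By (8), the matrix $K=(C(t_i,t_j))$ has bounded norm, and

$$\frac1n\operatorname{tr}K\to\chi,\qquad\frac1n\operatorname{tr}K^2\to\chi^2\mathcal D(\tau).$$

The same limits hold for $\Pi K\Pi$, which differs from $K$ by a matrix of bounded norm and rank at most two. In both cases $nr\to\mathcal D(\tau)$, and Lemma 2 gives $nq\to\mathcal D(\tau)$.

To prove (7), let $M_\Lambda$ be the magnetization of a box. By reversibility, its normalized equilibrium autocorrelation has the form $\rho_\Lambda(s)=\int e^{-s\omega}\pi_\Lambda(d\omega)$ for a probability measure $\pi_\Lambda$ on $[0,\infty)$. The Dirichlet form gives

$$\int\omega\,\pi_\Lambda(d\omega)=\frac{2\sum_{x\in\Lambda}\langle w_x\rangle}{\langle M_\Lambda^2\rangle}\le\frac{|\Lambda|}{\langle M_\Lambda^2\rangle}. \tag{9}$$

Here $\langle w_x\rangle\le1/2$. This holds pointwise for Metropolis, and for Glauber it follows from $\langle\sigma_x\tanh\beta h_x\rangle=\langle\tanh^2\beta h_x\rangle$.

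Apply Jensen's inequality and let $\Lambda\uparrow\mathbb Z^d$. This gives $\rho(s)\ge e^{-s/\chi}$, and also $\rho(s)^k\le\rho(ks)\le Ce^{-cks}$ for every integer $k\ge1$. Letting $k\to\infty$ yields $\rho(s)\le e^{-cs}$. Summing the geometric series proves (7). ∎

### Correlations at and below the critical temperature

For $T\le T_C$ the infinite system has no finite susceptibility, and the quench does not lead to a stationary Gaussian series. The next inequality holds out of equilibrium and replaces the spectral argument. Its proof uses Newman's device of comparing a function with a multiple of the magnetization [20].

**Lemma 3.** *On the lattice, at any temperature and for all $t,s\ge0$,*

$$C(t,t+s)\ge\frac{V(t+s)}{A(s)}-4sA(s). \tag{10}$$

*If $T\le T_C$, then $V(t)\to\infty$ as $t\to\infty$.*

*Proof.* Work first on a periodic cube. Let $g_s(\sigma)$ be the expected magnetization a time $s$ after starting from $\sigma$. Raising one spin increases $g_s$ by an amount between $0$ and $2A(s)$. Both $g_s$ and $A(s)M-g_s$ are therefore increasing. By (F1) their covariance at time $t$ is nonnegative, that is,

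$$\operatorname{Var}g_s(\sigma(t))\le A(s)\,\mathbb E\,M(t)M(t+s).$$

The martingale $g_{s-s'}(\sigma(t+s'))$, $0\le s'\le s$, ends at $M(t+s)$. Its jumps have size at most $2A(s)$ and occur at total rate at most $N$. Hence

$$\mathbb E\operatorname{Var}\big(M(t+s)\mid\sigma(t)\big)\le4NsA(s)^2 .$$

Add the two bounds, divide by $NA(s)$, and let $N\to\infty$. This proves (10).

Now let $T\le T_C$, and suppose that $V$ is bounded along a sequence of times tending to infinity. Pass to a weak limit of the laws. By (F4) it is a mixture of the plus and minus states, whose two-point functions agree. Each term of $V$ is nonnegative by (F1). Fatou's lemma then gives $\sum_x\langle\sigma_0\sigma_x\rangle^+<\infty$. By Griffiths' inequality this sum bounds $\chi(T')$ for all $T'>T_C$, contradicting (F3). ∎

**Theorem 3.** *Consider the lattice model in any dimension $d\ge2$.*

*(i) For every $0<T\le T_C$ and $\tau>0$,*

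$$\mathcal D^\circ(\tau):=\liminf_{n\to\infty}\mathcal D_n^\circ\ \ge\ 1+\frac{2}{c_d^2(1+\tau)^{2d}} .$$

*(ii) For the matrix $G^*$ at fixed $N$, the limit $\lim_{n\to\infty}\mathcal D_{n,N}$ exists. It is bounded in $N$ if $T>T_C$, and it tends to infinity with $N$ if $0<T\le T_C$.*

*Proof of (i).* Put $K=(C(t_i,t_j))$ and $A=A(\tau)$. By Lemma 3, $K_{ii}\to\infty$ and $K_{i-1,i}\ge(1-o(1))K_{ii}/A$ as $i\to\infty$. Keeping only the three central diagonals and using Cauchy–Schwarz,

$$\operatorname{tr}K^2\ge\big(1+2A^{-2}-o(1)\big)\sum_{i\le n}K_{ii}^2\ge\big(1+2A^{-2}-o(1)\big)\frac{(\operatorname{tr}K)^2}{n}.$$

So $r\ge(1+2A^{-2}-o(1))/n$. The lower bound in Lemma 2 is increasing in $r$ and asymptotic to $r$ near zero. This proves (i).

*Proof of (ii).* Let $\chi_N=\langle M^2\rangle/N$, and let $\rho_N$ be the equilibrium autocorrelation of $M$. The sampled chain is finite, irreducible and aperiodic. Its correlations therefore decay and converge exponentially fast. With $K=\mathbb E\,\mathbf x\mathbf x^T$, as in Theorem 2,

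$$\frac1n\mathbb E(\Pi\mathbf x_1\cdot\Pi\mathbf x_2)^2=\frac1n\operatorname{tr}(\Pi K\Pi)^2\to\chi_N^2\sum_{k\in\mathbb Z}\rho_N(|k|\tau)^2 .$$

For every $\varepsilon>0$, $\|\Pi\mathbf x\|^2/n$ is within $\varepsilon$ of $\chi_N$ outside an event of probability exponentially small in $n$. The entries of $\mathbf x$ are bounded, so this event is negligible. Thus $nq\to\sum_k\rho_N(|k|\tau)^2$.

Applying (9) to the whole cube bounds this limit below by $\coth(\tau/\chi_N)$. If $T\le T_C$, Griffiths' inequality gives $\liminf\chi_N\ge\chi(T')$ for every $T'>T_C$. Hence $\chi_N\to\infty$ by (F3).

If $T>T_C$, (F2) gives $\rho_N(s)\le C_Ne^{-cs}$ with $c$ independent of $N$. The inequality $\rho_N(s)^k\le\rho_N(ks)$ removes the prefactor, so the limit is at most $\coth(c\tau)$. ∎

Theorems 2 and 3 provide an exact spectral indicator of the transition. Define the rate of approach to the MP value by

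$$\Omega(T)=\liminf_{\tau\to\infty}\frac1{2\tau}\ln\max\Big\{1,\frac1{\mathcal D^\circ(\tau)-1}\Big\}.$$

**Corollary.** *In every dimension $d\ge2$,*

$$\Omega(T)=0\quad\text{for }0<T\le T_C,\qquad 0<\Omega(T)\le1/\chi\quad\text{for }T>T_C .$$

*In MF, $\Omega(T)=\max\{1-T_C/T,\,0\}$.*

*Proof.* Use (7), Theorem 3(i), and $\coth y-1=2/(e^{2y}-1)$. Only the MF case with $T\le T_C$ remains. At $\beta=1$, the process (3) rescales to Brownian motion, so $q^\circ$ has a positive limit. For $\beta>1$, $e^{-(\beta-1)t}X(t)$ converges almost surely to a nonzero variable, so $q^\circ\to1$. In both cases $\mathcal D^\circ(\tau)=\infty$. ∎

Holley [21] proved an alternative between exponential and power-law relaxation for attractive systems started from extreme configurations. The alternative here concerns fluctuations after a symmetric quench, where the mean magnetization vanishes identically.

## 4 Conclusions and summaries

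For the mean-field model, two of the three signatures reported in [1] now have precise forms. A single eigenvalue takes over the trace below $T_C$, and none is macroscopic at a fixed temperature above it. The dispersion has an inflection within $O(1/t_n)$ of $T_C$, which is the best order attainable with a fixed number of runs. The third signature, the minimum of the average eigenvalue, is absent from the exact spectrum.

The suggested link between spectral and thermodynamic fluctuations is the identity $\mathcal D=\coth(\tau/\chi)$ in mean field. On lattices it becomes an inequality. In every dimension the spectrum determines $T_C$ exactly, through the divergence in Theorem 3(ii) and through the vanishing of $\Omega$.

Some questions remain. We have not shown that the mean-field inflection is unique, nor found its position inside the window. On lattices with $T\le T_C$ and $N\to\infty$ taken first, our bound concerns $G^\circ$ and is only polynomial in $\tau$. We expect the dispersion of both matrices to diverge in that regime, but we have not proved it.

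## References

[1] R. da Silva, H. C. M. Fernandes, E. Venites Filho, S. D. Prado, J. R. Drugowich de Felicio, *Mean-field criticality explained by random matrices theory*, arXiv:2303.02003.

[2] R. da Silva, *Random matrices theory elucidates the critical nonequilibrium phenomena*, arXiv:2206.01035.

[3] *Efficient computational method using random matrices describing critical thermodynamics*, arXiv:2302.07990; *A spectral investigation of criticality and crossover effects in two and three dimensions*, arXiv:2404.02380.

[4] R. da Silva, A. Mihara, H. Tramontina, S. D. Prado, arXiv:2607.25030.

[5] K. Cui, F. Gong, arXiv:2605.29608.

[6] A. Onatski, C. Wang, Econometrica **89**, 591 (2021).

[7] R. Liu, C. Wang, arXiv:2610.32284.

[8] J. Wishart, Biometrika **20A**, 32 (1928); V. A. Marchenko, L. A. Pastur, Math. USSR Sb. **1**, 457 (1967).

[9] S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986).

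[10] F. Collet, P. Dai Pra, Electron. J. Probab. **17**, no. 26 (2012).

[11] P. A. Ernst, L. A. Shepp, A. J. Wyner, Ann. Statist. **45**, 1789 (2017).

[12] T. E. Harris, Ann. Probab. **5**, 451 (1977).

[13] F. Martinelli, E. Olivieri, Commun. Math. Phys. **161**, 447 (1994).

[14] E. Lubetzky, A. Sly, J. Amer. Math. Soc. **29**, 729 (2016); arXiv:1401.6065.

[15] M. Aizenman, Commun. Math. Phys. **86**, 1 (1982); M. Aizenman, D. J. Barsky, R. Fernández, J. Stat. Phys. **47**, 343 (1987).

[16] R. Holley, Commun. Math. Phys. **23**, 87 (1971). For general rates see T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Ch. IV, §5, and B. Jahnel, C. Külske, Commun. Math. Phys. **366**, 139 (2019).

[17] T. Bodineau, Probab. Theory Relat. Fields **135**, 153 (2006); A. Raoufi, Ann. Probab. **48**, 760 (2020).

[18] M. Potters, J.-P. Bouchaud, *A First Course in Random Matrix Theory* (Cambridge University Press, 2020).

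[19] B. I. Halperin, Phys. Rev. B **8**, 4437 (1973).

[20] C. M. Newman, Commun. Math. Phys. **74**, 119 (1980).

[21] R. Holley, Contemp. Math. **41**, 215 (1985).
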